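\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\ps}{\mathbf{p}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\CF}{\mathit{CF}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\CFI}{\mathit{CFI}}
\newcommand{\Cob}{\mathsf{Cob}^{\Gamma}_{3+1}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Fr}{Fr}
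\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\Int}{int}

\title[Graph cobordism maps for minus and involutive Floer homology]{Graph cobordism maps for minus and involutive Heegaard Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We lift the graph TQFT for hat Heegaard Floer homology to the minus version, with no ribbon structure on the graphs, and we define involutive maps for framed graphs. The involutive maps come from a general theorem: every functor on connected cobordisms with a framed path has a unique extension to graph cobordisms that is invariant under three local moves. We then study how the fundamental group of the frame bundle acts on the involutive complex. In particular, involutive Floer homology of spin rational homology spheres is functorial without basepoints.
\end{abstract}

\maketitle

\section{Introduction}

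The Heegaard Floer groups of Ozsv\'ath and Szab\'o are invariants of a 3-manifold with a basepoint \cite{OSDisks,JTZ}. Their cobordism maps are invariants of a connected cobordism with a path joining the basepoints \cite{OSTriangles}. Zemke \cite[Theorem~1.2]{ZemHat} extended the hat theory to a larger category $\Cob$. An object $(Y,\ps)$ is a closed, oriented 3-manifold with finitely many basepoints, at least one on each component. A morphism $(W,\G)$ is a cobordism containing a graph which ends on the basepoints. From the resulting maps $\widehat F_{W,\G}$ he deduced that pushing a basepoint $p$ around a loop $\g$ acts by
\begin{equation}\label{eq:zemke}
\g_*=\id+A_{[\g]}\circ\Phi_p.
\end{equation}
Here $A_{[\g]}$ is the homology action, and $\Phi_p$ is the map obtained by breaking the strand at $p$.

Zemke later constructed graph cobordism maps on $\CF^-$, and proved \eqref{eq:zemke} there as well \cite{ZemGraph}. These maps are not defined on $\Cob$. They depend on a \emph{ribbon structure}, that is, a cyclic order of the edges at each vertex. For the involutive theory of Hendricks and Manolescu \cite{HM}, cobordism maps were shown to be well defined by Hendricks, Hom, Stoffregen and Zemke \cite{HHSZ}. They treat connected cobordisms with one framed path, and they compute the effect of rotating the frame.

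In this paper we remove the ribbon structures from the minus theory, and we extend both the graph cobordism maps and formula \eqref{eq:zemke} to the involutive theory. Coefficients are in $\bF=\Z/2$ throughout; see \cite{AM} for signs.

\subsection{Maps without ribbon structures}

As in \cite{ZemGraph}, we fix a finite set of colors, and put $R=\bF[U_c: c\text{ a color}]$. Each component of a graph has a color, which it shares with its basepoints. We list the basepoints of each object in some order. Cobordisms need not respect these orders, so this changes $\Cob$ only by an equivalence.

\begin{thm}\label{thm:minus}
A graph cobordism $(W,\G)\colon (Y_0,\ps_0)\to(Y_1,\ps_1)$, with no ribbon structure, and a class $\frs\in\Spin^c(W)$ determine an $R$-linear chain map
\[
F_{W,\G,\frs}\colon \CF^-(Y_0,\ps_0,\frs|_{Y_0})\to \CF^-(Y_1,\ps_1,\frs|_{Y_1})
\]
up to chain homotopy. These maps have the following properties.
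\begin{enumerate}
\item Identity cobordisms induce the identity, disjoint unions induce tensor products, and
\[
F_{W_2,\G_2,\frs_2}\circ F_{W_1,\G_1,\frs_1}\simeq\sum_{\frs|_{W_i}=\frs_i}F_{W_2\cup W_1,\G_2\cup\G_1,\frs}.
\]
\item For a connected cobordism with one path between its ends, $F_{W,\G,\frs}$ is the Ozsv\'ath--Szab\'o map. For any $(W,\G)$, setting all $U_c=0$ and summing over $\frs$ gives $\widehat F_{W,\G}$ on homology.
\item\label{it:sym} With one color and coefficients in $\bF[[U]]$, the sums $F_{W,\G}=\sum_\frs F_{W,\G,\frs}$ form a symmetric monoidal functor from $\Cob$ to the homotopy category of complexes.
\end{enumerate}
\end{thm}

Maps on $\CF^+$ and $\CF^\infty$ follow by changing coefficients. In this theory, a diffeomorphism that exchanges two consecutive basepoints $p,q$ of the same color acts by its usual map composed with $\id+U\Phi_p\Phi_q$. Proposition~\ref{prop:sharp} shows that some such correction is forced.

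\subsection{Extending a theory to graphs}

Let $\cG$ be the version of $\Cob$ in which basepoints and graphs are framed (Definition~\ref{def:framing}). Let $\cB\subset\cG$ be the subcategory of connected 3-manifolds with one basepoint, and connected cobordisms with one path. Consider the following local moves on a morphism of $\cG$:
\begin{enumerate}[label=(M\arabic*), ref=M\arabic*]
\item\label{M1} $\emptyset\ \leftrightarrow\ (S^4,\ \text{a point})$;
\item\label{M2} $(S^0\times D^4,\ \text{two radii})\ \leftrightarrow\ (D^1\times S^3,\ D^1\times\{x\})$;
\item\label{M3} $(S^1\times D^3,\ \text{the core and one radius})\ \leftrightarrow\ (D^2\times S^2,\ \text{a half-edge})$.
\end{enumerate}

\begin{thm}\label{thm:extension}
The inclusion of $\cB$ induces an equivalence between $\cB$ and the quotient of $\cG$ by \eqref{M1}--\eqref{M3}. Hence every functor on $\cB$ has an extension to $\cG$ that is invariant under these moves, and this extension is unique up to isomorphism.
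\end{thm}

The functor $\widehat F$, and the functor of Theorem~\ref{thm:minus}\eqref{it:sym}, are the extensions of the Ozsv\'ath--Szab\'o functors (Lemma~\ref{lem:instances}). Applying the theorem to the involutive complex $\CFI$, which is defined over $\bF[[U]][Q]/Q^2$, gives the following.

\begin{cor}\label{cor:involutive}
The functor $\CFI$ extends to all framed graph cobordisms. Modulo $Q$, the extension is isomorphic to the functor of Theorem~\ref{thm:minus}\eqref{it:sym}. The extension does depend on the framings.
\end{cor}

\subsection{The action of the fundamental group}

Since basepoints in the involutive theory are framed, the group that acts is $\pi_1(\Fr Y)$, where $\Fr Y$ is the oriented frame bundle. Call a loop $\g$ in $\Fr Y$ \emph{torsion} if its image in $H_1(Y;\Z)$ has finite order. A spin structure is a class in $H^1(\Fr Y;\bF)$, so it can be evaluated on $\g$. Two spin structures that induce the same $\Spin^c$ structure $\frs$ differ by the reduction of a class in $H^1(Y;\Z)$. They therefore take the same value $\frs(\g)\in\bF$ on a torsion loop. We use the same notation on 4-manifolds.

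\begin{thm}\label{thm:action}
Let $(Y,\ps)$ be an object of $\cG$, and let $\g$ be a loop in $\Fr Y$ based at the frame of $p\in\ps$.
\begin{enumerate}
\item\label{it:formula} There are endomorphisms $A^I_\g$ and $\Phi^I_p$ of $\CFI(Y,\ps)$, given by graphs in $[0,1]\times Y$ and reducing modulo $Q$ to $A_{[\g]}$ and $\Phi_p$, such that
\[
\g_*\simeq\id+A^I_\g\circ\Phi^I_p .
\]
Both $\g_*$ and $A^I_\g$ depend only on the class of $\g$ in $H_1(\Fr Y;\bF)$.
\item\label{it:torsion} Suppose $\ps=\{p\}$, $\frs$ is self-conjugate, and $\g$ is torsion. Then on $\CFI(Y,\frs)$,
\[
\g_*\simeq\id+\frs(\g)\,Q\Phi_p .
\]
\end{enumerate}
\end{thm}

Setting $Q=0$ in \eqref{it:formula} recovers \eqref{eq:zemke}. When $\g$ lies in a fiber of $\Fr Y$, part \eqref{it:torsion} is the twist formula of \cite{HHSZ}, which we use in the proof. There is also a version of \eqref{it:torsion} for cobordisms, with the following consequence.

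\begin{cor}\label{cor:spin}
The involutive complex defines a functor, with no basepoints or paths, on the category of spin rational homology 3-spheres and connected spin cobordisms with $b_1=0$.
\end{cor}

We do not prove that the involutive extension is monoidal. Nor do we give a Heegaard diagram formula for $A^I_\g$.

Several of the ideas have earlier sources. The term $U\Phi\otimes\Phi$ occurs in the proof of the connected sum formula of Hendricks, Manolescu and Zemke \cite{HMZ}, and a braiding of the same shape appears in \cite{Ven}. Our use of planar drawings is modeled on van Kampen's finger move argument. Kerler \cite{Ker} passes from connected to disconnected boundaries in dimension $2+1$ by adding handles. For the relation between surgery on a loop and the homology action, see \cite{DLVW}. The proof of Theorem~\ref{thm:action}\eqref{it:formula} adapts the local relation in \cite[Section~6]{ZemHat}. Section~\ref{sec:spheres} adapts a blow-up argument from Seiberg--Witten theory \cite{FS}.

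\section{Background}

\subsection{Conventions}

We assume that $\G$ meets every component of $W$. Graph cobordisms are taken up to diffeomorphism relative to the boundary, isotopy of the graph, subdivision of edges, and contraction of an edge between two distinct interior vertices. These operations preserve a regular neighborhood $N(\G)$. The last one allows us to add or erase a \emph{trivial strand}, meaning an edge from an interior point of $\G$ to a new free end. An isolated vertex stands for a short isolated arc.

Write $\Lambda=\bF[[U]]$ and $\Lambda_Q=\Lambda[Q]/Q^2$. Complexes are free and finitely generated. A chain map over $\Lambda_Q$ is \emph{$Q$-null} if it is null-homotopic modulo $Q$.

\begin{lem}\label{lem:algebra}
\begin{enumerate}
\item\label{it:nak} A chain map over $\Lambda_Q$ is a homotopy equivalence if it is one after setting $U=Q=0$.
\item\label{it:QQ} The composite of two $Q$-null maps is null-homotopic.
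\item\label{it:der} Over $R$ or $\Lambda$, let $\partial'$ be the derivative of the matrix of $\partial$ with respect to one variable. Then $\partial'$ commutes with every chain map up to homotopy. Over $\Lambda$ we have $U\partial'\simeq0$.
\end{enumerate}
\end{lem}

\begin{proof}
For \eqref{it:nak}, lift a contraction of the reduced mapping cone to a map $H$. Then $\partial H+H\partial$ is a null-homotopic automorphism of the cone. For \eqref{it:QQ}, lifting the null-homotopies shows that each map is homotopic to a multiple of $Q$.

The first claim of \eqref{it:der} follows by differentiating $\partial f=f\partial$, as in \cite[Lemma~5.2]{ZemHat}. In particular, the homotopy class of $\partial'$ does not depend on the basis. A complex over $\Lambda$ is a sum of copies of $\Lambda$ and of complexes $\partial x=U^ny$. On the latter, $U\partial'=n\partial$, and projection onto $\Lambda x$ is a null-homotopy of $\partial$.
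\end{proof}

\subsection{Ribbon graph cobordisms}

We write $F^A_{W,\G,\frs}$ for Zemke's maps, and use the following facts about them.

\begin{enumerate}[label=(Z\arabic*), ref=Z\arabic*]
\item\label{Z1} They are invariants of the colored ribbon graph cobordism, and have the properties in Theorem~\ref{thm:minus}(1). Mapping cylinders induce the diffeomorphism maps, and a single path induces the Ozsv\'ath--Szab\'o map \cite[Theorems~A--C]{ZemGraph}. Multiplicativity under disjoint union holds by construction.
\item\label{Z2} They are unchanged by ribbon equivalence, and in particular by contracting an edge of a ribbon graph \cite[Corollary~D]{ZemLink}.
\item\label{Z3} The elementary graphs in $[0,1]\times Y$ induce the following maps \cite{ZemGraph,ZemLink,ZemDual}.
\begin{itemize}
\item A half-edge at an additional basepoint $q$ induces the free-stabilization map $S_q^+$ or $S_q^-$. We have $S_q^-S_q^+=0$.
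\item A broken strand at $p$ induces $\Phi_p$, the derivative of $\partial$ in the variable $U_p$, taken before variables are identified by the coloring.
\item A loop $\g$ spliced into a strand, with its two half-edges consecutive in the cyclic order, induces $A_{[\g]}$.
\item A wye merging $q$ into $p$ along a path $\lambda$ induces $S_q^-A_\lambda$ for one cyclic order, and $S_q^-B_\lambda$ for the other. The splitting wye induces $A_\lambda S_q^+$ or $B_\lambda S_q^+$.
\end{itemize}
\end{enumerate}
The relative homology maps $A_\lambda$ and $B_\lambda$ weight each disk by the change in its multiplicity across the alpha curves, respectively the beta curves, along $\lambda$. They are chain maps when $U_p=U_q$, and
\begin{equation}\label{eq:AB}
A_\lambda+B_\lambda=U_p\Phi_p+U_q\Phi_q .
\end{equation}

When all variables are zero, the half-edge and wye maps become those of \cite[Lemmas~4.1 and~4.2]{ZemHat}. The handle and diffeomorphism maps in the two constructions are given by the same formulas. These cobordisms generate $\Cob$, so $\sum_\frs F^A_{W,\G,\frs}$ reduces to $\widehat F_{W,\G}$.

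\subsection{Involutive Heegaard Floer homology}

For connected $Y$ with a framed basepoint, $\CFI(Y)$ is $\CF^-(Y)\otimes\Lambda_Q$ with differential $\partial+Q(\id+\iota)$. It splits over the conjugation orbits $[\frs]=\{\frs,\bar\frs\}$. We use the following results of \cite{HHSZ}, which build on \cite{HM}.

\begin{enumerate}[label=(I\arabic*), ref=I\arabic*]
\item\label{I1} A morphism $W$ of $\cB$ and an orbit $[\frt]$ in $\Spin^c(W)$ determine a $\Lambda_Q$-linear chain map $\CFI(W,[\frt])$. It is a diffeomorphism invariant up to homotopy, and has the usual degree. Modulo $Q$ it is the sum of the Ozsv\'ath--Szab\'o maps over the orbit.
\item\label{I2} The composite $\CFI(W_2,[\frt_2])\circ\CFI(W_1,[\frt_1])$ is homotopic to the sum of the maps $\CFI(W_2\cup W_1,[\frt])$ over the orbits restricting to $[\frt_1]$ and $[\frt_2]$.
\item\label{I3} The essential loop $f$ in a fiber of $\Fr Y$ acts by $f_*\simeq\id+Q\Phi_p$.
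\item\label{I4} Twice-punctured $S^2\times S^2$, with its spin structure, induces multiplication by $Q$.
\end{enumerate}
By weak admissibility, for each $k$ only finitely many orbits give a map that is nonzero modulo $U^k$. Summing over all orbits therefore gives a functor $\CFI$ on $\cB$.

\section{Construction of the minus maps}

Fix a colored graph cobordism $(W,\G)$ and $\frs\in\Spin^c(W)$. To \emph{cut} an edge is to remove a short open arc from its interior, keeping the color of both pieces. Introduce a commuting variable $\varphi_e$ for each edge $e$. For a ribbon structure $r$ and a monomial $m=\prod\varphi_e^{k_e}$, let $\langle m\rangle_r$ be the homotopy class of $F^A$ for the ribbon graph obtained by cutting each $e$ in $k_e$ places. Extend $\langle-\rangle_r$ linearly over $R$.

Let $J\subset R[\varphi_e]$ be the ideal generated by the squares $\varphi_e^2$, together with the sums $\sum_{e\ni v}\varphi_e$ over the half-edges at each interior vertex $v$.

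\begin{lem}\label{lem:relations}
The map $\langle-\rangle_r$ vanishes on $J$. Suppose $r'$ is obtained from $r$ by exchanging two consecutive half-edges $e,e'$ at a vertex of color $c$. Then, for every polynomial $x$,
\[
\langle x\rangle_{r'}=\langle(1+U_c\varphi_e\varphi_{e'})\,x\rangle_r .
\]
\end{lem}

\begin{proof}
We prove each relation inside a small 4-ball. By \eqref{Z1}, it then holds regardless of any cuts made outside the ball.

Cutting an edge twice, or cutting an edge next to a free end, creates an isolated arc. Move this arc into a collar of a small 3-sphere around another point of the graph. There it induces $S_q^-S_q^+=0$. This handles $\varphi_e^2$ and vertices of valence one. At a vertex of valence two the two cuts are isotopic, so both claims are immediate.

Near a trivalent vertex, the graph cobordism is a merging wye in $[0,1]\times S^3$ followed by a cap. Give $p$ and $q$ one common variable, and keep the other variable independent for the moment. Then $\Phi_p+\Phi_q$ is a derivative of $\partial$, so it commutes with $A_\lambda$ by Lemma~\ref{lem:algebra}\eqref{it:der}. Since $S_q^-\Phi_q\simeq0$, we obtain
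\[
\Phi_pS_q^-A_\lambda\simeq S_q^-(\Phi_p+\Phi_q)A_\lambda\simeq S_q^-A_\lambda(\Phi_p+\Phi_q).
\]
Thus the three cuts at the vertex sum to zero. By \eqref{eq:AB}, the maps for the two cyclic orders differ by
\[
U_cS_q^-(\Phi_p+\Phi_q)\simeq U_cS_q^-\Phi_p .
\]
The graph for $S_q^-\Phi_p$ consists of three half-edges. The same graph results from cutting any two legs of the wye. This proves the exchange formula at a trivalent vertex.

At a vertex of higher valence, use \eqref{Z2} to expand it to a trivalent ribbon tree. In the sum of the relations at the new vertices, each new edge occurs twice and cancels. For the exchange formula, choose the tree so that $e$ and $e'$ share a vertex.
\end{proof}

\begin{define}
A \emph{drawing} of $\G$ is a generic immersion $D\colon\G\to[0,1]\times\R$ which sends $\ps_i$ to $\{i\}\times\R$ in increasing order, and the rest of $\G$ to the interior. It need have no relation to the embedding of $\G$ in $W$. Let $r(D)$ be the ribbon structure induced from the plane, and put
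\[
x(D)=\prod(1+U_c\varphi_e\varphi_{e'})\in R[\varphi_e]/J .
\]
The product has one factor for each crossing at which the two edges $e,e'$ have the same color $c$. Define
\[
F_{W,\G,\frs}:=\langle x(D)\rangle_{r(D)} .
\]
\end{define}

\begin{lem}
The map $F_{W,\G,\frs}$ does not depend on $D$.
\end{lem}

\begin{proof}
Any two drawings are homotopic, and a generic homotopy involves five kinds of moves. Note that every factor of $x(D)$ squares to $1$.

A cusp adds or removes the factor $1+U_c\varphi_e^2=1$. A tangency adds or removes two equal factors, and a triple point changes no factor. If an edge $e$ passes across an interior vertex $v$ of another color, nothing changes. If the colors agree, $x(D)$ is multiplied by
\[
\prod_{e'\ni v}(1+U_c\varphi_e\varphi_{e'})=1+U_c\varphi_e\sum_{e'\ni v}\varphi_{e'}=1 .
\]
None of these four moves changes $r(D)$. In the fifth, two consecutive half-edges at a vertex pass through each other. This exchanges them in $r(D)$, and adds or removes one crossing between them. The two changes cancel by Lemma~\ref{lem:relations}.
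\end{proof}

The map is also unchanged by contracting an edge: draw that edge short and without crossings, and apply \eqref{Z2}.

\begin{proof}[Proof of Theorem~\ref{thm:minus}]
A drawing without crossings gives $F=F^A$. This covers identity cobordisms and paths. For a composite, stack the two drawings, and for a disjoint union, place them side by side. Then apply \eqref{Z1} to each monomial of $x(D)$. When all $U_c$ vanish we have $x(D)=1$. This proves (1) and (2).

For (3), it remains to compute the map for the symmetry $(Y,\ps)\sqcup(Y',\ps')\to(Y',\ps')\sqcup(Y,\ps)$. Draw it so that each strand of $\ps$ crosses each strand of $\ps'$ once. Every linear form in the $\varphi_e$ squares to zero, so
\[
x(D)=\prod_{p\in\ps}\prod_{q\in\ps'}(1+U\varphi_p\varphi_q)=1+U\Big(\sum_{p\in\ps}\varphi_p\Big)\Big(\sum_{q\in\ps'}\varphi_q\Big).
\]
The induced map is therefore the exchange of tensor factors, composed with $\id+U\partial'\otimes\partial'$. The last term is null-homotopic by Lemma~\ref{lem:algebra}\eqref{it:der}.
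\end{proof}

\begin{prop}\label{prop:sharp}
Work with one color. There is no functor $(Y,\ps)\mapsto\CF^-(Y,\ps)$ on $\Cob$ which reduces to $\widehat F$ and sends every mapping cylinder to the usual diffeomorphism map.
\end{prop}

\begin{proof}
Let $\ps\subset S^3$ have three points. Then $\HF^-(S^3,\ps)$ is free, with generators in relative degrees $0,-1,-1,-2$. Let $\theta$ be the top generator. With its two ribbon structures, the cone on $\ps$ in $D^4$ gives classes $v$ and $v'$ of degree $-2$. Both have nonzero reduction modulo $U$, and $v+v'=U\theta$ by Lemma~\ref{lem:relations}. A rotation of $D^4$ that exchanges two legs of the cone exchanges $v$ and $v'$.

A functor as in the statement would assign to the cone a class fixed by this rotation. The part of that class in degree $-2$ would also be fixed. But that part is $v$ or $v'$, since it has nonzero reduction modulo $U$.
\end{proof}

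\section{Construction of the extension}

\subsection{Framed graphs}

A frame at a basepoint determines a small coordinate ball around it. For each object $(Y,\ps)$, fix disjoint round balls in the interior of the unit ball $B^3\subset\R^3$, one for each basepoint. Identify them with the coordinate balls by translations and dilations. If there is only one basepoint, center its ball at the origin.

\begin{define}\label{def:framing}
A \emph{framing} of $(W,\G)$ is an orientation-preserving embedding $j\colon N(\G)\to[0,1]\times \Int B^3$ extending these identifications on the two ends, up to isotopy relative to the ends. Framings are composed by stacking.
\end{define}

Framings exist because $N(\G)$ is an oriented 1-handlebody. By general position, any two embeddings of $\G$ in $[0,1]\times \Int B^3$ are isotopic relative to the ends. What remains is a twist in $\pi_1SO(3)$ along each edge, modulo full rotations of the interior vertices. Hence a framing is the same as a spin structure on $N(\G)$, trivialized over the frames at the basepoints. For a path, it is a framing of the normal bundle.

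In \eqref{M3}, the core is framed by the spin structure that extends over $S^4=(S^1\times D^3)\cup(D^2\times S^2)$. Any framed loop has a neighborhood of this form, since the two normal framings of a circle exchange its two spin structures.

Write $S^3=\R^3\cup\{\infty\}$, and define
\begin{align*}
(Y,\ps)^\sharp&=\big(Y\setminus\Int N(\ps)\big)\cup-\big(S^3\setminus\Int N(\ps)\big),\\
(W,\G)^\sharp&=\big(W\setminus\Int N(\G)\big)\cup_j-\big([0,1]\times S^3\setminus\Int j(N(\G))\big).
\end{align*}
These manifolds are connected. Give them the basepoint $\infty$ and the path $[0,1]\times\{\infty\}$, framed by inversion in the unit sphere. The construction respects stacking, so it is a functor $\sharp\colon\cG\to\cB$. It takes disjoint unions to connected sums along the paths.

On $\cB$, the functor $\sharp$ is isomorphic to the identity. Indeed, we may take $j(N(\G))$ to be a round tube, and inversion identifies the complement of this tube with the tube itself.

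\begin{proof}[Proof of Theorem~\ref{thm:extension}]
It is enough to show that $\sharp$ descends to a fully faithful functor on the quotient. It is then an equivalence, and the inclusion of $\cB$ is its inverse.

\emph{Step 1: $\sharp$ is invariant under the moves.} By the behavior of $\sharp$ under composition and disjoint union, we need only compare the two sides of each move.

For $(D^4,\text{radius})$, read in either direction, the construction removes a half-ball from $[0,1]\times S^3$ and glues in another. The result is a product. It is the identity of the framed 3-sphere, by Cerf's theorem that $\mathrm{Diff}(D^3,\partial)$ is connected. Composing the two directions in both orders gives \eqref{M1} and \eqref{M2}.

On the left side of \eqref{M3}, the exterior of the graph is a collar. So the result of $\sharp$ is the exterior of $j(N(\G))$, which is $S^4\setminus(S^1\times D^3)$ with a ball removed. By our choice of framing, this is the punctured $D^2\times S^2$ obtained by applying $\sharp$ to the right side.

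\emph{Step 2: every morphism is equivalent to one whose graph is a star.} Here a \emph{star} has one interior vertex, one edge from it to each basepoint, and no other edges. Use \eqref{M1} to create a vertex $v$. For each old component of $\G$, add one trivial strand to that component and one at $v$, and join their free ends by \eqref{M2}. The graph is now connected. Contracting a maximal tree of interior edges leaves a star with some loops attached. Pull each loop out along a new edge, remove it by \eqref{M3}, and erase the trivial strand that remains.

\emph{Step 3: $\sharp$ is a bijection on morphisms whose graph is a star.} Fix the source and target. Let $T\subset[0,1]\times B^3$ be a straight star on their basepoints. Let $Z$ be the boundary of $[0,1]\times B^3$ with the balls around the basepoints removed. Radial projection shows that $[0,1]\times B^3$ is obtained from $N(T)$ by adding a collar of $Z$.

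If $V\colon(Y_0,\ps_0)^\sharp\to(Y_1,\ps_1)^\sharp$ is a morphism of $\cB$, then the exterior of its path has boundary
\[
\big(Y_0\setminus\Int N(\ps_0)\big)\cup Z\cup\big(Y_1\setminus\Int N(\ps_1)\big).
\]
Glue $([0,1]\times B^3,T)$ to this exterior along $Z$. This gives a framed graph cobordism $V^\flat$ from $(Y_0,\ps_0)$ to $(Y_1,\ps_1)$, whose graph is a star. Conversely, the framing of any star may be isotoped to have image $N(T)$. Performing $\sharp$ and $\flat$ in either order then only inserts two collars along $Z$. So these operations are mutually inverse.

Steps 1--3 show that $\sharp$ is bijective on equivalence classes of morphisms.
\end{proof}

\subsection{The Heegaard Floer functors}

\begin{lem}\label{lem:instances}
The functor $F$ of Theorem~\ref{thm:minus}\eqref{it:sym} is invariant under \eqref{M1}--\eqref{M3}, and hence so is $\widehat F$.
\end{lem}

\begin{proof}
Since $F$ is monoidal, we compare the two sides of each move, using drawings without crossings. The 0-handle and 4-handle maps are inverse isomorphisms between $\Lambda$ and $\CF^-(S^3)$. This gives \eqref{M1} and \eqref{M2}.

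Let $\theta^\pm$ generate $\HF^-(S^1\times S^2)$. The left side of \eqref{M3} is a 0-handle, a 1-handle and a spliced loop, so it gives $A_{[S^1]}\theta^+=\theta^-$. The right side is a 0-handle and a 2-handle along a 0-framed unknot. In the torsion $\Spin^c$ structure this also gives $\theta^-$. The other $\Spin^c$ summands of $\CF^-(S^1\times S^2)$ are contractible over $\Lambda$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:involutive}]
The extension is $\CFI\circ\sharp$, which we again call $\CFI$. Its reduction modulo $Q$ is isomorphic to $F$, by Lemma~\ref{lem:instances} and the uniqueness in Theorem~\ref{thm:extension}.

To see that framings matter, consider a circle in $S^4$. By \eqref{M3}, its two framings give the maps for twice-punctured $\CP^2\#\overline{\CP}{}^2$ and $S^2\times S^2$. The map for $\CP^2$ is $Q$-null because $b_2^+>0$. The map for $\overline{\CP}{}^2$ is $Q$-null because conjugate $\Spin^c$ structures cancel. So the first framing gives zero.

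On $S^2\times S^2$, the structure with $c_1=(2a,2b)$ has degree $2ab-1$. It can contribute to the coefficient of $U^0Q$ only if $ab=0$. For $a\ne0$, the orbits $\pm(2a,0)$ and $\pm(0,2a)$ cancel. Indeed, they are exchanged by a diffeomorphism which fixes a ball containing the punctures and the path. Hence the coefficient of $Q$ is $1$, by \eqref{I4}.
\end{proof}

\section{Cobordisms containing an essential sphere}\label{sec:spheres}

By \eqref{I4}, an essential sphere of square zero need not make an involutive map vanish. We show that it does when the first Chern class is not torsion.

\begin{prop}\label{prop:spheres}
Let $V\colon Y_0\to Y_1$ be a morphism of $\cB$. Suppose $V$ contains an embedded 2-sphere $S$ with $S\cdot S=0$, and that $S$ pairs nontrivially with some class in $H_2(V;\Z)$. If $c_1(\frt)$ is not torsion, then $\CFI(V,[\frt])\simeq0$.
\end{prop}

\begin{proof}
Write $c=c_1(\frt)$. By general position, all surfaces below may be taken disjoint from the path.

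\emph{Step 1: a cut along which $\frt$ is not self-conjugate.} Choose $v\in H_2(V;\Z)$ with $c(v)\neq0$ and $d:=v\cdot S>|c(S)|$. Represent $v$ by a connected embedded surface. After adding tubes along arcs in $S$, this surface meets $S$ in exactly $d$ points. Let $g_0$ be its genus. Add $m$ parallel copies of $S$ and resolve the intersections. We obtain a connected surface $\Sigma$, whose genus $g$ and square $n$ satisfy
\[
2g-2=2g_0-2+2m(d-1),\qquad n=v\cdot v+2md,\qquad c(\Sigma)=c(v)+m\,c(S).
\]
For large $m$ we have $n\ge2g+1$ and $0<|c(\Sigma)|<n$.

Let $\nu$ be a tubular neighborhood of $\Sigma$. The image of $H^2(\nu)$ in $H^2(\partial\nu)$ is $\Z/n$, and $c$ restricts to $c(\Sigma)\bmod n$. This is nonzero, so $\frt|_{\partial\nu}$ is not self-conjugate. Joining $\nu$ to $Y_0$ by an arc gives a decomposition $V=V_2\circ V_1$ in $\cB$, where
\[
V_1=([0,1]\times Y_0)\,\natural\,\nu\colon\ Y_0\to Y':=Y_0\#\partial\nu .
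\]
Put $b=\CFI(V_1,[\frt|_{V_1}])$ and $a=\CFI(V_2,[\frt|_{V_2}])$.

The map $H^1(V_1)\to H^1(Y')$ is onto, so a $\Spin^c$ structure on $V$ is determined by its two restrictions. Also, $\frt|_{V_1}$ and $\bar\frt|_{V_2}$ disagree on $Y'$. Thus only one orbit occurs in \eqref{I2}, and $a\circ b\simeq\CFI(V,[\frt])$.

\emph{Step 2: $b$ is $Q$-null.} The manifold $\partial\nu$ is $n$-surgery on the Borromean knot of genus $g$ in $\#^{2g}S^1\times S^2$. The knot Floer complex of this knot has zero differential \cite[Section~9]{OSKnots}. Since $n\ge 2g-1$, the large surgery formula \cite{OSKnots,OSInteger} shows that $\HF^-(\partial\nu,\frt)$ has no $U$-torsion.

Since $b_2^+(\nu)=1$, the punctured $\nu$ induces zero on $\HF^\infty$ \cite[Lemma~8.2]{OSTriangles}. So the class that $\nu$ defines in $\HF^-(\partial\nu,\frt)$ is $U$-torsion, and hence zero. Add a trivial strand running from the path of $V_1$ into $\nu$. Then $V_1$ factors through $Y_0\sqcup\partial\nu$, and the first factor induces the tensor product of the identity with this class. So $b$ is $Q$-null.

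\emph{Step 3: blowing up does not change the map.} Let $\widetilde V=V\#\overline{\CP}{}^2$, with exceptional sphere $E$. Extend $\frt$ to $\widetilde\frt$ with $c_1(\widetilde\frt)(E)=1$. Perform the blow-up in a collar of $Y'$. Let $u$ be the endomorphism of $\CFI(Y',[\frt|_{Y'}])$ induced by the blown-up collar and the orbit of $\widetilde\frt$. By the blow-up formula of \cite{OSTriangles}, $u+\id$ is $Q$-null. Only one orbit occurs in \eqref{I2}, just as in Step~1. By Lemma~\ref{lem:algebra}\eqref{it:QQ},
\[
\CFI(\widetilde V,[\widetilde\frt])\simeq a\circ u\circ b\simeq a\circ b\simeq\CFI(V,[\frt]).
\]

\emph{Step 4: the blown-up map vanishes.} The classes $E$ and $E'=S-E$ are represented by embedded spheres of square $-1$, and $E\cdot E'=1$. Complex conjugation on $\overline{\CP}{}^2$ gives a diffeomorphism, supported near $E$, which acts on $H^2(\widetilde V)$ by the reflection $z\mapsto z+2z(E)\PD[E]$. The same holds for $E'$.

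Let $\rho$ be the reflection in $E$ followed by the reflection in $E'$. It preserves $z(S)$, and sends $z(E)$ to $z(E)+2z(S)$. If $z(S)=0$, it sends $z$ to $z+2z(E)\PD[S]$. By hypothesis $\PD[S]$ has infinite order. In either case, the classes $\rho^kc_1(\widetilde\frt)$ are distinct.

By \eqref{I1}, infinitely many orbits therefore induce the same homotopy class as $[\widetilde\frt]$. For each $k$, one of these maps is divisible by $U^k$. Homotopy classes of chain maps form a finitely generated $\Lambda$-module, so this class is zero.
\end{proof}

\section{The action of the fundamental group}

\subsection{Arbitrary loops}

Fix $(Y,\ps)$ and $p\in\ps$. For a loop $\g$ in $\Fr Y$, let $\g_*$ be the map for the graph in $[0,1]\times Y$ whose strand at $p$ follows $\g$. This is the mapping cylinder of the point-pushing diffeomorphism.

Choose a point $q$ in a coordinate chart around $p$. We use the following maps between $C=\CFI(Y,\ps)$ and $C'=\CFI(Y,\ps\cup\{q\})$. Their graphs are vertical outside the chart, and are framed by the chart inside it.
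\begin{itemize}
\item $S^+\colon C\to C'$ and $S^-\colon C'\to C$ are given by a half-edge at $q$.
\item $P\colon C\to C'$ splits $q$ off from $p$, and $M\colon C'\to C$ merges $q$ into $p$.
\item $K\colon C\to C'$ carries the incoming strand from $p$ to $q$, and has a half-edge at the outgoing $p$.
\end{itemize}

Let $\g^q$ be the loop $\g$ with its basepoint moved to $q$ through the chart. Put
\[
M_\g=M\circ\g^q_*,\qquad L_\g=M_\g\circ P,\qquad B=S^-\circ K,\qquad h=S^-\circ S^+ .
\]
The graph for $L_\g$ consists of the vertical strands, with the loop underlying $\g$ spliced in at $p$. This loop carries the spin structure for which $\g$ lifts to a closed curve. The graph for $B$ is a broken strand, and the graph for $h$ has an additional isolated arc. Erasing trivial strands gives
\begin{equation}\label{eq:strands}
M_\g\circ S^+\simeq\id,\qquad S^-\circ P\simeq\id,\qquad M_\g\circ K\simeq\g_* .
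\end{equation}

\begin{lem}\label{lem:linear}
There are endomorphisms $\alpha$ and $\beta$ of $C$, independent of $\g$, such that
\[
\g_*\simeq\alpha+L_\g\circ\beta\qquad\text{and}\qquad B\simeq h\circ\alpha+\beta .
\]
\end{lem}

\begin{proof}
When $U=Q=0$, the maps $S^+$ and $P$ become the corresponding maps of $\widehat F$, by Corollary~\ref{cor:involutive}. By \cite[Lemmas~4.1 and~4.2]{ZemHat}, these are the inclusions of the two summands of
\[
\widehat{\HF}(Y,\ps\cup\{q\})\cong\widehat{\HF}(Y,\ps)\otimes\langle\theta^+,\theta^-\rangle .
\]
So $(S^+,P)\colon C\oplus C\to C'$ is a homotopy equivalence, by Lemma~\ref{lem:algebra}\eqref{it:nak}. We may therefore write $K\simeq S^+\circ\alpha+P\circ\beta$. Compose with $M_\g$ and with $S^-$, and use \eqref{eq:strands}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:action}\eqref{it:formula}]
Let $1$ denote the constant loop, and define
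\[
A^I_\g=L_\g+L_1,\qquad \Phi^I_p=B+h .
\]
By \eqref{Z3}, the maps $L_1$ and $h$ are $Q$-null, while $L_\g$ and $B$ reduce to $A_{[\g]}$ and $\Phi_p$.

Lemma~\ref{lem:linear}, applied to the constant loop, gives $\alpha\simeq\id+L_1\circ\beta$. Hence $\g_*\simeq\id+A^I_\g\circ\beta$. Since $h\circ L_1\simeq0$, we also have $h\circ\alpha\simeq h$, and so $\beta\simeq\Phi^I_p$. This proves the formula.

The framed graph defining $L_\g$ does not record the direction of $\g$. Therefore $L_{\g^{-1}}\simeq L_\g$, and Lemma~\ref{lem:linear} gives $\g_*^{-1}\simeq\g_*$. A group in which every element squares to the identity is an elementary abelian 2-group. So the action factors through $H_1(\Fr Y;\bF)$. The same applies to the action $\g^q_*$ on $C'$, and it follows that $A^I_\g$ depends only on the class of $\g$.
\end{proof}

\subsection{Torsion loops}

Let $(W,\xi)$ be a morphism of $\cB$, where $\xi$ denotes the framed path. By general position and the isomorphism $\pi_1SO(3)\cong\pi_1SO(4)$, isotopy classes of framed paths correspond to homotopy classes of paths in $\Fr W$. For a loop $\delta$ in $\Fr W$, write $\xi\delta$ for the framed path obtained by inserting $\delta$ into $\xi$. Theorem~\ref{thm:action}\eqref{it:torsion} is the case $W=[0,1]\times Y$ of the following result.

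\begin{thm}\label{thm:paths}
If $\frt\in\Spin^c(W)$ is self-conjugate and $\delta$ is torsion, then
\[
\CFI(W,\xi\delta,\frt)\simeq\CFI(W,\xi,\frt)\circ\big(\id+\frt(\delta)\,Q\Phi_p\big).
\]
\end{thm}

\begin{proof}
Write $W=W_2\circ W_1$, where $W_1$ consists of 1-handles and $W_2$ of 2-handles and 3-handles, all attached away from $\xi$. Let $Y'$ be the middle level. The maps $\pi_1(\Fr Y')\to\pi_1(\Fr W)$ and $H^1(W_1)\to H^1(Y')$ are onto, and $H_1(W_2)\cong H_1(W)$. So we may take $\delta$ in $\Fr Y'$, and \eqref{I2} gives
\[
\CFI(W,\xi\delta,\frt)\simeq a\circ\delta_*\circ\CFI(W_1,\frt|_{W_1}),\qquad a:=\CFI(W_2,\frt|_{W_2}).
\]

Suppose first that $\frt(\delta)=1$. We claim that $a\circ L_\delta\simeq0$. Let $V=X\cup(D^2\times S^2)$ be the result of applying \eqref{M3} to the spliced loop in $([0,1]\times Y')\cup W_2$, where $X$ is the exterior of the loop. Let $S=\{0\}\times S^2$. By \eqref{I2}, the map $a\circ L_\delta$ is the sum of $\CFI(V,[\fru])$ over the orbits with $\fru|_{W_2}=\frt|_{W_2}$.

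A nonzero multiple of the loop bounds in $W_2$. Hence the same multiple of $S^1\times\{x\}\subset\partial X$ bounds in $X$. Capping off with copies of $D^2\times\{x\}$ gives a class in $H_2(V;\Z)$ which pairs nontrivially with $S$. By Proposition~\ref{prop:spheres}, it is enough to show that no $c_1(\fru)$ is torsion.

Suppose that $c_1(\fru)$ is torsion. Then it vanishes on $S$, so $\fru$ is induced by the spin structure on $D^2\times S^2$. Also $\fru|_X$ extends over $S^1\times D^3$. This extension is determined by its restriction to $W_2$, so $\fru|_X=\frt|_X$. Let $\sigma$ be a spin structure inducing $\frt$.

Thus $\fru$ is glued from two spin structures, by an isomorphism of the induced $\Spin^c$ structures on $S^1\times S^2$. The two resulting trivializations of the determinant line differ by a class $k\in H^1(S^1\times S^2;\Z)=\Z$, and $c_1(\fru)=\pm k\PD[S]$. The reduction of $k$ modulo $2$ is the difference of the two spin structures. These are different, since $\delta$ lifts to a closed curve for the one from $D^2\times S^2$, whereas $\sigma(\delta)=1$. So $k$ is odd. As $\PD[S]$ has infinite order, this is a contradiction, and the claim follows.

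By the claim and Lemma~\ref{lem:linear}, we have $a\circ\delta_*\simeq a\circ\alpha$. The fiber loop $f$ is also torsion and has $\frt(f)=1$, so $a\circ\delta_*\simeq a\circ f_*$. Now slide the twist along $\xi$ to the incoming end, and apply \eqref{I3}.

If $\frt(\delta)=0$, then $\frt(\delta f)=1$. The previous case gives $a\circ\delta_*\circ f_*\simeq a\circ f_*$, and hence $a\circ\delta_*\simeq a$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spin}]
Regard a spin structure on $Y$ as a specific connected double cover $\widetilde{\Fr}\,Y\to\Fr Y$, and let $\frs$ be the induced $\Spin^c$ structure. Each point of $\widetilde{\Fr}\,Y$ gives a framed basepoint, and hence a complex $\CFI(Y,\frs)$. A path between two such points gives a homotopy equivalence. A loop in $\widetilde{\Fr}\,Y$ projects to a torsion loop $\g$ with $\frs(\g)=0$, so it acts trivially. These complexes therefore form a transitive system.

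For a spin cobordism $W$, use any framed path which lifts to a path in $\widetilde{\Fr}\,W$ between the chosen points. When $b_1(W)=0$, two such paths differ by a torsion loop on which the spin structure vanishes. They give the same map by Theorem~\ref{thm:paths}. Finally, gluing along a rational homology sphere preserves the condition $b_1=0$, and $\Spin^c$ structures glue uniquely there. The composition law follows from \eqref{I2}.
\end{proof}

\begin{thebibliography}{DLVW22}

\bibitem[AM25]{AM} M.~Abouzaid and C.~Manolescu, \emph{Canonical orientations in Heegaard Floer theory}, arXiv:2510.20062.

\bibitem[DLVW22]{DLVW} A.~Daemi, T.~Lidman, D.~S. Vela-Vick and C.-M.~M. Wong, \emph{Ribbon homology cobordisms}, Adv. Math. \textbf{408} (2022).

\bibitem[FS95]{FS} R.~Fintushel and R.~Stern, \emph{Immersed spheres in 4-manifolds and the immersed Thom conjecture}, Turkish J. Math. \textbf{19} (1995).

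\bibitem[HHSZ22]{HHSZ} K.~Hendricks, J.~Hom, M.~Stoffregen and I.~Zemke, \emph{Naturality and functoriality in involutive Heegaard Floer homology}, arXiv:2201.12906.

\bibitem[HM17]{HM} K.~Hendricks and C.~Manolescu, \emph{Involutive Heegaard Floer homology}, Duke Math. J. \textbf{166} (2017).

\bibitem[HMZ18]{HMZ} K.~Hendricks, C.~Manolescu and I.~Zemke, \emph{A connected sum formula for involutive Heegaard Floer homology}, Selecta Math. \textbf{24} (2018).

\bibitem[JTZ21]{JTZ} A.~Juh\'asz, D.~Thurston and I.~Zemke, \emph{Naturality and mapping class groups in Heegaard Floer homology}, Mem. Amer. Math. Soc. \textbf{273} (2021), no.~1338.

\bibitem[Ker98]{Ker} T.~Kerler, \emph{On the connectivity of cobordisms and half-projective TQFT's}, Comm. Math. Phys. \textbf{198} (1998).

\bibitem[OS04a]{OSDisks} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and topological invariants for closed three-manifolds}, Ann. of Math. \textbf{159} (2004).

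\bibitem[OS04b]{OSKnots} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. \textbf{186} (2004).

\bibitem[OS06]{OSTriangles} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic triangles and invariants for smooth four-manifolds}, Adv. Math. \textbf{202} (2006).

\bibitem[OS08]{OSInteger} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and integer surgeries}, Algebr. Geom. Topol. \textbf{8} (2008).

\bibitem[Ven16]{Ven} S.~Venkatesh, \emph{Hilbert basis theorem and finite generation of invariants in symmetric tensor categories in positive characteristic}, Int. Math. Res. Not. (2016).

\bibitem[Zem19]{ZemLink} I.~Zemke, \emph{Link cobordisms and functoriality in link Floer homology}, J. Topol. \textbf{12} (2019).

\bibitem[Zem21a]{ZemHat} I.~Zemke, \emph{A graph TQFT for hat Heegaard Floer homology}, Quantum Topol. \textbf{12} (2021); arXiv:1503.05846.

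\bibitem[Zem21b]{ZemDual} I.~Zemke, \emph{Duality and mapping tori in Heegaard Floer homology}, J. Topol. \textbf{14} (2021).

\bibitem[Zem26]{ZemGraph} I.~Zemke, \emph{Graph cobordisms and Heegaard Floer homology}, Geom. Topol. \textbf{30} (2026), 389--528.

\end{thebibliography}

\end{document}
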